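# Superlocalization and Breakdown of Self-Averaging in the Anderson Model in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the typical average $\Psi_N(r)$ of $|\psi|^q$ over $N$ eigenfunctions of the Anderson model, at distance $r$ from their localization centers along a lattice axis. For $r$ proportional to $\ln N$, we determine its exact decay rate in any dimension $d$, whenever the fractional moments of the Green function decay exponentially. No ansatz for the amplitude distribution is used. The decay is simple exponential up to a crossover distance and faster than exponential ("superlocalization") beyond it. For $q>1$, and thus for the probability density, the crossover occurs in every dimension where the mean has dropped to $1/N$. There the effective localization exponent jumps from one to at least $q$. For the amplitude, $q=1$, we prove superlocalization in $d=1$ at all disorder strengths $w$, and in every $d$ at large $w$, where $\Psi_N(r)^{1/r}$ is of order $\min(1+r^{-1}\ln N,\ln w)/w$.

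## I. INTRODUCTION

The Anderson model [1] describes an electron on a lattice with random site energies. Its localized eigenfunctions decay exponentially, but their amplitudes at a given distance $r$ from the localization center scatter over many orders of magnitude. Averages are therefore controlled by rare eigenfunctions, and an average over $N$ configurations misses those much rarer than $1/N$. The typical value $\Psi_N(r)$ of such an average [2] is commonly characterized by an effective exponent $d_\Psi$, with $\ln\Psi_N\sim-r^{d_\Psi}$.

Kantelhardt and Bunde [3] calculated $\Psi_N$ from log-normal fits to numerical amplitude distributions. In $d=1$ (1d) they found sublocalization, $d_\Psi<1$, at short distances, and superlocalization, $d_\Psi>1$, beyond a crossover distance $r_\times\propto\ln N$. In 2d they found only a weak dependence on $N$, and sublocalization at all distances.

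It has since become clear that the log-normal ansatz is not general. Higher cumulants matter in 1d [4]. In 2d the distributions are skewed [5], and simulations point to Kardar-Parisi-Zhang fluctuations of conductances [6], wave packets and eigenstates [7]. On the rigorous side, the fractional moment method gives exponential upper bounds [8–10]. Klopp and Schenker [11] bounded the number of eigenfunctions whose decay sets in late, near the band edge also from below, but without matching rates. To our knowledge, $\Psi_N$ has not been determined from the model itself, and superlocalization has not been established for $d\ge2$.

In this paper, we prove that in any dimension the typical average of $|\psi|^q$ obeys

$$-\ln\Psi_N(r)=\sup_{0<s\le q}\frac{q\,\alpha(s)\,r-(q-s)\ln N}{s}+o(r)$$

when $\ln N$ grows at least linearly with $r$. Here $\alpha(s)$ is the decay rate of the $s$th moment of the transmission amplitude, continued as a constant for $s\ge1$. It follows that superlocalization is not restricted to 1d.

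Once the amplitude distribution is known, the passage to $\Psi_N$ follows the random energy model [12], as does the tail cutoff of Ref. [3]. The main task is to construct rare eigenfunctions of prescribed decay with the optimal probability. For $d\ge2$ this requires control of destructive interference and of the position of the maximum.

Section II introduces the model and the rates $\alpha(s)$. In Section III we determine the tail of the amplitude distribution. In Section IV we derive the mean wave function and its localization regimes. Section V treats the amplitude in 1d and at strong disorder, and Section VI summarizes the results and their limits.

## II. THE ANDERSON MODEL

We consider the tight-binding equation

$$E\psi(x)=(H\psi)(x)=\epsilon_x\psi(x)+\sum_{y\sim x}\psi(y),\tag{1}$$

with independent $\epsilon_x$ uniform in $[-w/2,w/2]$, at a fixed energy $|E|<2d+w/2$. Disorder averages are written $\langle\cdots\rangle$.

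A *slab* consists of consecutive layers with hard walls at both ends. Each layer is a $(d-1)$-dimensional torus of side $W$ with $M=W^{d-1}$ sites. For a set $\Omega$ of sites, $G^\Omega=(H^\Omega-E)^{-1}$ exists almost surely. We write $G(x,y)$ for its entries and $G_{jk}$ for the block between layers $j$ and $k$. The number $D=2d+|E|+w$ bounds the one-layer transfer matrix and its inverse, in both the Euclidean and the maximum norm. Constants $C,c>0$ never depend on lengths.

Our only hypothesis is the usual localization condition: for some $s_0\in(0,1)$ and $\mu>0$,

$$\langle|G^\Omega(x,y)|^{s_0}\rangle\le Ce^{-\mu|x-y|}\tag{2}$$

for all subsets $\Omega$ of sufficiently wide slabs. It holds for all $w$ in 1d and for large $w$ in every $d$ [8,10]. Pure point spectrum in 2d at all $w$ has recently been announced [13], but we do not use this.

We also need the standard a priori bound [9,10]. If only the site energies in a set $S$ of $m$ sites are averaged, then

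$${\rm Prob}(\|G|_S\|>z)\le Cm^3/z,\qquad\langle\|G|_S\|^s\rangle\le C_sm^3\quad(s<1).\tag{3}$$

This remains true if any fixed symmetric matrix with nonpositive imaginary part is added to $H$. By Hölder's inequality, (2) then extends to every $s\in(0,1)$, with other constants.

For a slab of $L$ layers, let $\tilde G$ be the Green function with both ends *open*, meaning that $-i$ is added to the site energies of layers $1$ and $L$. We set

$$\tau_L=\|\tilde G_{1L}\|,\qquad t_L=\|G_{1L}\|.$$

Thus $2\tau_L$ is the largest transmission amplitude between two wide-band leads.

**Lemma 1.**

(i) $D^{-L}/2\le\tau_L\le1/2$, and adding a layer at either end changes $\tau_L$ by at most a factor $D$.

(ii) $\tau_L\le4t_L$, and $\langle t_L^s\rangle\le C_sM^6\langle\tau_L^s\rangle$ for $0<s<1$ and $L\ge3$.

(iii) For $0\le s\le1$ the limit

$$\alpha(s)=-\lim_{L\to\infty}L^{-1}\ln\langle\tau_L^s\rangle\tag{4}$$

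exists uniformly in $s$, and is the same for all widths $W>L^2$ that grow polynomially in $L$. It is continuous, concave and nondecreasing, with $0<\alpha(s)\le s\ln D$ for $s>0$.

*Proof.* (i) Solve (1) layer by layer from $\psi_1=v$, $\psi_0=-iv$. Then $v=-\tilde G_{1L}(\psi_{L+1}+i\psi_L)$. The current ${\rm Im}(\psi_k^\dagger\psi_{k+1})=\|v\|^2$ is conserved, so

$$\tau_L^{-2}=2+\min_{\|v\|=1}\left(\|\psi_L\|^2+\|\psi_{L+1}\|^2\right),$$

and the minimum is at least 2. Each added layer changes the minimum by at most a factor $D^2$. The left end is covered by the symmetry of $\tilde G$.

(ii) Let $G'$ have only the left end open. The resolvent identity gives

$$\tilde G_{1L}=G'_{1L}(1+i\tilde G_{LL}),\qquad G'_{1L}=(1+iG'_{11})G_{1L}.$$

A diagonal block at an open end has norm at most one, so $\tau_L\le4t_L$.

For the converse, set the real site energies of an end layer to zero as long as it is open. Closing the ends in turn gives

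$$t_L\le D^2\tau_{\rm int}(1+D\|G'_{LL}\|)(1+D\|G_{11}\|),$$

where $\tau_{\rm int}\le D^2\tau_L$ belongs to layers $2,\dots,L-1$. Now $G'$ does not depend on layer 1. Apply (3) to layer 1 and then to layer $L$.

(iii) Let $0<s<1$. Cutting a slab at one layer and applying (3) to that layer gives

$$\langle t_{L+L'+1}^s\rangle\le C_sM^3\langle t_L^s\rangle\langle t_{L'}^s\rangle.\tag{5}$$

To remove the dependence on $W$, fix $x$ in layer 1 and let $Z_L^W=\sum_y\langle|G(x,y)|^s\rangle$, summed over layer $L$. This differs from $\langle t_L^s\rangle$ by at most a factor $M$. Let $Z_L$ be the same sum for the box of transverse radius $L^2/3$ around $x$.

The two Green functions differ by $\sum G^{\rm box}(x,p)G(p',y)$, summed over the bonds $pp'$ leaving the box. By (2) and the Schwarz inequality, the moment of order $s_0/2$ of this difference is at most $Ce^{-cL^2}$. By (3) and Hölder's inequality, the same holds at order $s$. Sites $y$ outside the box are covered directly by (2). Hence $|Z_L^W-Z_L|\le Ce^{-cL^2}$.

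Taking $W=L^2+1$ in (i) and (ii) shows that $Z_L\ge e^{-CL}$. Therefore $\ln\langle t_L^s\rangle=\ln Z_L+O(\ln W)$ for all $W>L^2$. By (5), $z_n=\ln Z_{n-1}$ obeys $z_{m+n}\le z_m+z_n+C\ln(m+n)$. Hammersley's subadditivity lemma [14] then gives the convergence of $z_n/n$, and (ii) gives (4).

The functions in (4) are concave, nondecreasing and uniformly Lipschitz by (i), so they converge uniformly on $[0,1]$. Positivity follows from $\alpha(s_0)\ge\mu$. ∎

From now on we **define** $\alpha(s)=\alpha(1)$ for $s>1$. The extended function is still concave. Thus, for $a\ge0$ and $s\ge0$,

$$I(a)\equiv\max_{0\le s\le1}[\alpha(s)-sa],\qquad\alpha(s)=\min_{a\ge0}[I(a)+sa].\tag{6}$$

The function $I$ is continuous, convex and nonincreasing, and it vanishes for $a\ge\ln D$.

## III. THE AMPLITUDE DISTRIBUTIONS

### A. Definition

The sample is a slab of $\Lambda$ layers with $3r\le\Lambda\le r^\kappa$ and $r\le W\le r^\kappa$, where $\kappa>1$ is fixed. A cube of side $3r$ is an example. We average over its normalized eigenfunctions at energy $E$,

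$$\langle F\rangle_E=\nu^{-1}\Big\langle\sum_i\delta(E-E_i)F(\psi_i)\Big\rangle,$$

where $\nu$ is fixed by $\langle1\rangle_E=1$ and $F$ depends on $\psi$ only up to a factor. The corresponding probability is ${\rm Prob}_E$.

For a site $o$, let $u_o$ solve (1) on all other sites with $u_o(o)=1$. It is an eigenfunction exactly when $\epsilon_o$ equals

$$\bar\epsilon_o=E-\sum_{y\sim o}u_o(y)=\epsilon_o-1/G(o,o).$$

Neither $u_o$ nor $\bar\epsilon_o$ depends on $\epsilon_o$. Since $\partial E_i/\partial\epsilon_o=\psi_i(o)^2$, we have the well-known identity

$$\Big\langle\sum_i\delta(E-E_i)\psi_i(o)^2F(\psi_i)\Big\rangle=w^{-1}\big\langle F(u_o);\ |\bar\epsilon_o|\le w/2\big\rangle.\tag{7}$$

The left side is an integral over the hypersurface $\det(H-E)=0$ in the space of site energies, which defines it for every $E$. The next lemma adapts Wegner's positivity argument [15].

**Lemma 2.** There are $\delta,c_0>0$ and a cube $Q$ of fixed size such that, in any slab containing $Q$, some $o\in Q$ has ${\rm Prob}(|\bar\epsilon_o|\le w/2-\delta)\ge c_0$.

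*Proof.* Draw the energies in $Q$ once from $[-w/2+\delta,-w/2+2\delta]$ and once from $[w/2-2\delta,w/2-\delta]$. Since $|E|<2d+w/2$, the numbers of eigenvalues of $H^Q$ below $E$ differ by at least $c|Q|$, for small $\delta$ and large $Q$. The coupling of $Q$ to the rest has rank $O(|\partial Q|)$. So for large $Q$ the numbers also differ for the slab, whatever the other energies are.

Switch from the first draw to the second one site at a time. At some site $o$ an eigenvalue crosses $E$, and then $|\bar\epsilon_o|\le w/2-\delta$. For some fixed $o$ this has probability at least $1/|Q|$. Each intermediate distribution has density at most $(w/\delta)^{|Q|}$ relative to the true one, which proves the claim. ∎

Summing (7) over $o$ now gives $c\le\nu\le\Lambda M/w$.

As in Ref. [3], the localization center is the site where $|\psi|$ is largest, and we rescale so that $\max|\psi|=1$. As in Ref. [5], we measure distance along the axis and use two adjacent layers, which eliminates accidental nodes. Consider all sites in the layers at distance $r$ or $r+1$ from the layer of the center. Let $\psi_q(r)$ be the mean of $|\psi|^q$ over these sites, and $e^{-A(r)}$ the largest value of $|\psi|$ among them. Then

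$$e^{-qA(r)}/4M\le\psi_q(r)\le e^{-qA(r)},\qquad0\le A(r)\le r\ln D,\tag{8}$$

where the last bound follows from the transfer matrix.

**Theorem 1.** Assume (2). For every $a>0$, as $r\to\infty$,

$${\rm Prob}_E\big(A(r)\le ar\big)=e^{-rI(a)+o(r)}.$$

Throughout the proof, $L=\lceil r^{1/4}\rceil$.

### B. Upper bound

If the center is at $o$, then $\psi_i(o)^2\ge1/\Lambda M$. By (7), it suffices, up to powers of $r$, to bound $u_o$ on the event $\max|u_o|\le1$.

Let $j$ be a layer at distance $r$ or $r+1$ from $o$. Let $G^+$ be the Green function of all layers on that side of the layer of $o$, and let $t$ belong to the slab strictly between the two layers. The resolvent identity bounds $u_o$ on layer $j$ by $\sqrt M\,\|G^+_{jj}\|\,t$.

Apply (3) to layer $j$, and use (5) to cut the slab into pieces of $L$ layers. Lemma 1 gives

$$\langle e^{-sA(r)}\rangle_E\le e^{-\alpha(s)r+o(r)}\tag{9}$$

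for $s<1$. Since $A\ge0$, (9) extends to all $s$. Markov's inequality yields the upper bound in Theorem 1.

### C. Lower bound

We join independent slabs of prescribed transmission to a channel, and then tune one site at each end. Put

$$\ell=\lceil\ln^3r\rceil,\qquad P=e^{\ln^2r},\qquad\eta=e^{-c\ell}.$$

Every power of $r$ is much smaller than $P$, and every power of $P$ is much smaller than $1/\eta$. We choose $c$ so small that, by (2), in any given slab all entries of $G$ at distance at least $\ell-2$ are below $\eta^2$ with probability $1-o(1)$. We call an $M\times M$ matrix *regular* if its norm is at most $P$ and its entries at transverse distance greater than $\ell$ are at most $\eta$ in modulus.

**1. The pieces.** A *block* is a core of $L$ layers with $\ell$ further layers on each side, $n=L+2\ell$ in all. We write $T=G_{1n}$. The block is *good* if $G_{11}$ and $G_{nn}$ are regular and $\|T\|\le\eta$.

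Given the core, the block is good with probability $1-o(1)$. Indeed, let $G^-$ belong to the first $\ell-1$ layers. Then

$$G_{11}=G^-_{11}+G^-_{1,\ell-1}G_{\ell\ell}G^-_{\ell-1,1},$$

and likewise at the other end. Also, $T$ is the product of two such crossing factors and $G_{\ell,n+1-\ell}$. The crossing factors have norm at most $M\eta^2$, and the required bounds by $P$ follow from (3) without averaging over the core. Moreover, Lemma 1 always gives

$$\|T\|\ge D^{-2\ell}\tau_{\rm core}/4.$$

An *end slab* has at least $3\ell$ layers and one distinguished face. It is good if the following conditions hold:

- $\|G\|\le P$, and the diagonal block of $G$ at the face is regular.
- Some site $o$ between $\ell$ and $2\ell$ layers from the face has $|\bar\epsilon_o|\le w/2-\delta$, with $\bar\epsilon_o$ computed in this slab.
- The restriction $\xi$ of $G(\cdot,o)$ to the face has $\|\xi\|\le\eta$.

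By Lemma 2, (2) and (3), this has probability at least $c_0/2$. In a good end slab $|G(o,o)|\ge1/w$. Iterating (1) inward from the face therefore gives $\|\xi\|_\infty\ge D^{-2\ell}/w$.

**2. The junctions.** The following lemma excludes destructive interference where two pieces meet. Small-value estimates for polynomials in the site energies were used for a different purpose in Ref. [16].

**Lemma 3.** Let $B$ be real symmetric with $\|B\|\le4P$ and entries at most $3\eta$ in modulus beyond distance $\ell$. Let the real vectors $\xi,\xi'$ attain their largest moduli at the same site $v$. Let $K=B+{\rm diag}(\epsilon)$, with $\epsilon$ the energies of one layer. For large $r$, with probability at least $1/2$,

$$\|K^{-1}\|\le P,\qquad|\xi^TK^{-1}\xi'|\ge e^{-\ell^d}\|\xi\|_\infty\|\xi'\|_\infty.$$

*Proof.* The first bound follows from (3). For the second, normalize $\xi_v=\xi'_v=1$. Let $U$ be the ball of radius $\ell$ around $v$, with $m\le(2\ell+1)^{d-1}$ sites.

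With probability $1-o(1)$, the restriction of $K$ to the complement of $U$ has an inverse of norm at most $P$. Fix such energies outside $U$ and eliminate those sites:

$$\xi^TK^{-1}\xi'=R+\hat\xi^{\,T}\big(\hat B+{\rm diag}(\epsilon_U)\big)^{-1}\hat\xi'=\frac{p(\epsilon_U)}{\det(\hat B+{\rm diag}(\epsilon_U))}.$$

Here $\|\hat B\|\le20P^3$, and $\hat\xi_v$ and $\hat\xi'_v$ equal $1+O(MP\eta)$.

The polynomial $p$ is affine in each variable. Its coefficients of $\prod_{y\in U}\epsilon_y$ and $\prod_{y\in U\setminus v}\epsilon_y$ are $R$ and $R\hat B_{vv}+\hat\xi_v\hat\xi'_v$. At least one of them exceeds $cP^{-3}$ in modulus.

For any real $b,b'$, we have $|b+b'\epsilon|\ge\max(|b|,|b'|)/P$ except with probability $C/P$. Substitute the variables one at a time, and apply this at each step to the largest remaining coefficient. Then $|p|\ge cP^{-3-m}$ except with probability $Cm/P$.

The determinant is at most $(w+20P^3)^m$ in modulus. The ratio is thus at least $P^{-Cm}\ge e^{-\ell^d}$. ∎

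**3. The choice of cores.** We use $k=\lfloor r/(L+2\ell+1)\rfloor$ blocks, so that $k$ is of order $r^{3/4}$. A core has type $j$ if $e^{-j-1}<\tau_L\le e^{-j}$. Let $p_j$ be the probability of this type. Only $0\le j\le CL$ can occur.

For probability vectors $f$ on the types with $p_j>0$, the minimax theorem gives

$$\min_f\Big[-\sum_jf_j\ln p_j+\Big(\sum_jf_jj-aL\Big)_+\Big]=\max_{0\le s\le1}\min_j\,[-\ln p_j+sj-saL].$$

Since $\langle\tau_L^s\rangle\le(CL+1)\max_jp_je^{-sj}$, the right side is at most $LI(a)+o(L)$ by Lemma 1.

Take $\lfloor kf_j\rfloor$ cores of type $j$ for a minimizing $f$. Fill the remaining $O(L)$ places with the most probable type. The resulting types $j_1,\dots,j_k$, with sum $J$, satisfy

$$-\sum_i\ln p_{j_i}+(J-ar)_+\le rI(a)+o(r).\tag{10}$$

**4. The channel.** Divide the sample into a left end slab of $3\ell$ layers, the $k$ blocks, and a right end slab made of the remaining layers. Neighboring pieces are separated by single junction layers $0,\dots,k$.

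Eliminating all pieces leaves a block tridiagonal matrix $\mathcal K$ on the junctions. Its off-diagonal blocks are $-T_i$, where $T_i$ belongs to block $i$. Its diagonal block $\mathcal K_{ii}$ is the restriction of $H-E$ to junction $i$, minus the face Green matrices of the two adjacent pieces.

Let $o,o'$ be the distinguished sites of the end slabs, and $\xi_0,\xi'$ their face vectors. Define

$$K_0=\mathcal K_{00},\qquad K_i=\mathcal K_{ii}-T_i^TK_{i-1}^{-1}T_i,\qquad\xi_i^T=\xi_{i-1}^TK_{i-1}^{-1}T_i.$$

Gaussian elimination gives $G(o,o')=\xi_k^TK_k^{-1}\xi'$ for the whole sample.

We reveal the disorder from left to right, starting with a good left end slab. Suppose that $\xi_i$ is known and is largest at the transverse position $v$.

First reveal block $i+1$. We require that it is good, that its core has type $j_{i+1}$, and that the largest entry of $T_{i+1}$ lies in row $v$. By transverse translation invariance, this has probability at least $p_{j_{i+1}}/2M$.

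Then reveal junction $i$. Lemma 3 applies to $K_i$, because $\|T_i^TK_{i-1}^{-1}T_i\|\le\eta^2P\le\eta$. We apply it to $\xi_i$ and the column of $T_{i+1}$ containing the largest entry. With probability at least $1/2$,

$$\|K_i^{-1}\|\le P,\qquad\|\xi_{i+1}\|_\infty\ge e^{-\ell^d}\|\xi_i\|_\infty\|T_{i+1}\|/M.$$

The right end slab is aligned and joined in the same way. Since $k\ell^d=o(r)$, the construction succeeds with probability at least $e^{-o(r)}\prod_ip_{j_i}$, and then

$$|G(o,o')|\ge e^{-J-o(r)}.\tag{11}$$

We need upper bounds on the same event. We have $\|\mathcal K_{ii}^{-1}\|\le2P$ and $\|T_i\|\le\eta$. With $\rho=4P\eta$, the Neumann series gives

$$\|(\mathcal K^{-1})_{ij}\|\le4P\rho^{|i-j|}.$$

Hence $G(\cdot,o)$ is at most $\rho^{i+1}$ on junction $i$. On the first layer of block $i$ it is at most $2P\rho^i$, and iterating (1) through the block costs at most a factor $D^n$. In the end slabs we use their bound $\|G\|\le P$. This gives

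$$|G(x,o)|\le e^{CL}\rho^{\,i},\qquad|G(x,o')|\le e^{CL},\qquad|G(o,o')|\le\rho^k.\tag{12}$$

Here $x$ lies in block or junction $i$, with $i=0$ and $i=k$ for the two end slabs. Finally, $G(o,o)$ and $G(o',o')$ differ from their values in the end slabs by $O(P\eta^2)$.

**5. The tuning.** We now create a resonant pair of the kind considered by Mott [17]. Write

$$\big(G|_{\{o,o'\}}\big)^{-1}=\begin{pmatrix}\epsilon_o-e&\theta\\ \theta&\epsilon_{o'}-e'\end{pmatrix}.$$

Let $\Phi$ and $\Phi'$ solve (1) away from $o,o'$, with the values $(1,0)$ and $(0,1)$ at these sites. They are the combinations of $G(\cdot,o)$ and $G(\cdot,o')$ with coefficients given by the columns of this matrix.

The moduli of $G(o,o)$ and $G(o',o')$ lie in $[1/2w,2P]$. Therefore (11) and (12) imply:

- $|e|,|e'|\le w/2-\delta/2$.
- $e^{-J-o(r)}\le|\theta|\le e^{-2k}$.
- $|\Phi|,|\Phi'|\le e^{CL}$ everywhere.
- $|\Phi|\le1/2$ beyond the first $L$ blocks.

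None of these conditions involves $\epsilon_o$ or $\epsilon_{o'}$. There are only polynomially many pairs $o,o'$. So for some fixed pair they hold with probability at least $e^{-o(r)}\prod_ip_{j_i}$.

Put $\zeta=\min(\delta/4,|\theta|e^{ar})$ and require $\epsilon_{o'}-e'\in[\zeta,2\zeta]$. This has conditional probability $\zeta/w\ge e^{-(J-ar)_+-o(r)}$. Then

$$u_o=\Phi+b\,\Phi',\qquad\bar\epsilon_o=e-b\,\theta,\qquad b=-\frac{\theta}{\epsilon_{o'}-e'},$$

with $e^{-ar}/2\le|b|\le e^{-k}$. In particular $|\bar\epsilon_o|\le w/2$, so $u_o$ contributes to (7).

Since $k\gg L$, the term $b\Phi'$ is uniformly small. The maximum of $|u_o|$ thus lies between $1$ and $2e^{CL}$, and it is attained within the first $O(L^2)$ layers. The layers at distance $r$ and $r+1$ from the center are then within $O(L^2)$ layers of $o'$, where $|u_o(o')|=|b|$. The transfer matrix bound gives $A(r)\le ar+O(L^2)$.

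By (7) and (10), this event has ${\rm Prob}_E$ at least $e^{-rI(a)-o(r)}$. We apply this with a slightly smaller $a$ and use the continuity of $I$. Theorem 1 follows. ∎

## IV. ANALYTICAL RESULTS FOR THE MEAN WAVE FUNCTION

### A. Averaging procedure and decay law

Following Refs. [2,3], we draw $N$ independent eigenfunctions and define the typical average

$$\Psi_N(r)=\exp\Big\langle\ln\frac1N\sum_{i=1}^N\psi_q^{(i)}(r)\Big\rangle_E.$$

The case $q=1$ is the mean amplitude, and $q=2$ is the mean probability density.

**Theorem 2.** Assume (2). Let $q>0$, and let $r\to\infty$ with $r^{-1}\ln N\to h>0$. Then

$$-\frac{\ln\Psi_N(r)}r\to\varphi_q(h)\equiv\sup_{0<s\le q}\frac{q\alpha(s)-(q-s)h}{s}.\tag{13}$$

For $h=\infty$, and for the full average $\langle\psi_q(r)\rangle_E$, the rate is $\alpha(q)$.

*Proof.* For $0<p\le1$, Jensen's inequality, the subadditivity of $x^p$ and (8) give

$$\ln\Psi_N\le p^{-1}\ln\big(N^{1-p}\langle e^{-pqA}\rangle_E\big).$$

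With $s=pq$ and (9), the decay rate is at least $\varphi_q(h)$.

Conversely, take $a>0$ with $I(a)<h$. The number of eigenfunctions with $A\le ar$ is binomial. By Theorem 1, its mean $Ne^{-rI(a)+o(r)}$ diverges. With probability tending to one, the number exceeds half its mean, and the sample average then exceeds $e^{-r[qa+I(a)]-o(r)}$. In all cases the sample average is at least $D^{-qr}/4M$ by (8), so the exceptional event contributes only $o(r)$ to $\ln\Psi_N$.

The decay rate is therefore at most the infimum of $qa+I(a)$ over these $a$. Since $I$ is convex and continuous and reaches zero, Lagrange duality and (6) show that this infimum equals

$$\sup_{\beta\ge0}\Big\{\min_{a\ge0}[qa+(1+\beta)I(a)]-\beta h\Big\}=\sup_{\beta\ge0}\Big\{(1+\beta)\,\alpha\Big(\frac q{1+\beta}\Big)-\beta h\Big\}.$$

This is (13), with $s=q/(1+\beta)$. For $h=\infty$, use $p=1$ and all $a>0$. The full average lies between $\Psi_N$ and the bound (9). ∎

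### B. Localization regimes

Put $r=x\ln N$ and let $N\to\infty$, for instance in cubes of side $\ln^2N$. Then

$$-\frac{\ln\Psi_N}{\ln N}\to F(x)=\sup_{0<s\le q}\Big[\frac{q\alpha(s)}s\,x-\frac{q-s}s\Big].\tag{14}$$

The effective exponent is $d_\Psi=xF'(x)/F(x)$, with either one-sided derivative at a corner. The slope of $\ln(-\ln\Psi_N)$ against $\ln r$ between two distances converges to the average of $d_\Psi$ over the corresponding interval of $\ln x$.

Let $\alpha'_-$ be the left derivative of $\alpha$, and set

$$h_q=\alpha(q)-q\alpha'_-(q),\qquad r_\times=\frac{\ln N}{h_q}.$$

By concavity, $h_q\ge0$, with equality only if $\alpha$ is linear on $[0,q]$.

**Theorem 3.** Assume (2).

(i) For $r<r_\times$, $F(x)=\alpha(q)x$ and $d_\Psi=1$.

(ii) For $r>r_\times$, $d_\Psi>1$. Moreover, $d_\Psi\to1$ as $x\to\infty$.

(iii) For every $q>1$, the crossover is finite and independent of $q$:

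$$r_\times=\frac{\ln N}{\alpha(1)},\qquad\Psi_N(r_\times)=N^{-1+o(1)}.$$

Beyond it, $d_\Psi\ge1+(q-1)/F(x)$. Hence $d_\Psi$ jumps at $r_\times$ from one to at least $q$.

(iv) For $q\ge1$ and $x<1/\alpha(1)$, the ratio of the sample average to the full average tends to one in probability.

*Proof.* A value $s<q$ exceeds the term $s=q$ in (14) exactly when

$$\frac1x<\alpha(q)-q\,\frac{\alpha(q)-\alpha(s)}{q-s}.$$

By concavity, the right side increases to $h_q$ as $s\uparrow q$. This proves (i), and shows that all maximizers have $s<q$ when $x>1/h_q$.

The supremum in (14) is attained, since the bracket tends to $-\infty$ as $s\to0$. Each one-sided derivative of $F$ is the slope of a maximizing line, so

$$d_\Psi=1+\frac{q-s}{sF(x)}\tag{15}$$

for a maximizer $s$. Also, $F$ is convex and bounded by $qx\ln D$. Thus $F'$ and $F/x$ have the same finite positive limit, which proves (ii).

For $q>1$ we have $\alpha'_-(q)=0$ and $h_q=\alpha(1)>0$. If $x\alpha(1)>1$, the bracket in (14) decreases strictly on $1\le s\le q$. Therefore $s\le1$ in (15). Together with $F(1/\alpha(1))=1$, this gives (iii).

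For $q\ge1$, the first two moments of $\psi_q$ both decay at the rate $\alpha(1)$. The relative variance of the sample average is thus at most $N^{-1}e^{\alpha(1)r+o(r)}$, which proves (iv). ∎

The number $\alpha(1)=I(0)$ is the rate at which eigenfunctions with a second peak of comparable height become rare. For $q>1$, self-averaging ends when the $N$ configurations cease to contain such an eigenfunction.

## V. RESULTS FOR THE MEAN AMPLITUDE

For $q\le1$, superlocalization occurs exactly when $\alpha$ is not linear on $[0,q]$. We now verify this in two cases where (2) is known, so the conclusions are unconditional.

### A. Results in 1d

In 1d, the proof of Lemma 1 gives $\tau_L^{-2}=2+\|\Pi_L\|_{\rm HS}^2$, where $\Pi_L$ is the product of the transfer matrices. By Le Page's theorem [18], $\lim L^{-1}\ln\langle\|\Pi_L\|^{-s}\rangle$ is analytic near $s=0$. Its second derivative there is the strictly positive variance in the central limit theorem for $\ln\|\Pi_L\|$. Thus $\alpha$ is not linear on any interval $[0,q]$, and superlocalization occurs for all $q$, $w$ and $E$.

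For comparison, a log-normal distribution with single parameter scaling and localization length $\lambda$ corresponds to $\alpha(s)=(s-s^2/2)/\lambda$ on $[0,1]$. Inserting this parabola into (13) with $q=1$ gives $r_\times=2\lambda\ln N$ and

$$-\ln\Psi_N\simeq r/\lambda-\sqrt{2(r/\lambda)\ln N}+\ln N\qquad(r>r_\times).$$

This is the exponential order of the formula in Ref. [3], which is thus a special case of (13).

### B. Results in higher dimensions

**Theorem 4.** Let $|E|\le w/4$ and $w\ge w_0(d)$. With errors bounded by a constant depending only on $d$, for $0<s\le1$ and $h>0$,

$$\alpha(s)=s\ln w-\ln\min\Big(\frac1{1-s},\,\ln w\Big)+O(1),\tag{16}$$

$$\varphi_1(h)=\ln w-\ln\min(1+h,\,\ln w)+O(1).\tag{17}$$

In particular, $2\alpha(1/2)-\alpha(1)=\ln\ln w+O(1)>0$, so the mean amplitude shows superlocalization.

*Proof.* In this proof all constants depend only on $d$.

*Lower bound on $\alpha$.* The expansion in self-avoiding walks [10] bounds $\langle|G(x,y)|^s\rangle$ by a sum over walks from $x$ to $y$, with a factor $2^sw^{-s}/(1-s)$ per site. This gives (2), and

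$$\alpha(s)\ge s\ln w+\ln(1-s)-C.$$

For $s>1-1/\ln w$, use the monotonicity of $\alpha$.

*Upper bound on $\alpha$.* By continuity we may take $s<1$. We change the distribution on a straight line $z_1,\dots,z_L$ across the slab. Write $X=\epsilon-E$ and $u=\min(1/(1-s),\ln(w/4))$. On the line, give $X$ the density $1/(2u|X|)$ on $e^{-u}w/4\le|X|\le w/4$. Denote the new average by $\langle\cdots\rangle'$, and put $m=\ln(w/4)-u/2$, the new mean of $\ln|X|$ on the line.

For both single-site distributions and all real $c$,

$$\langle\ln|X-c|\rangle'\ge\langle\ln\max(|X|,|c|)\rangle'-C.$$

For the uniform distribution this is elementary. On the line it follows by symmetrizing in $X$, since $\ln|X|$ is uniform on an interval of length $u\ge1$ and $\ln(1-e^{-2|y|})$ is integrable in $y$.

As a function of one site energy, any sum of entries of $G$ has the form

$$f=R+\frac{B}{X-\Sigma}=R\,\frac{X-c}{X-\Sigma},\qquad c=\Sigma-B/R.$$

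Here $R$ is the value with the site deleted, and $\Sigma$ is the self-energy of the site. We use $|X-\Sigma|\le\max(1,|X|)(1+|\Sigma|)$ and $|B/R|\le\max(1,|c|)(1+|\Sigma|)$. All densities are bounded by one, so Wegner's estimate [15], applied to the neighbors of the site, gives $\langle\ln(1+|\Sigma|)\rangle'\le C$. Consequently

$$\langle\ln|f|\rangle'\ge\langle\ln|R|\rangle'-C,\qquad\langle\ln|f|\rangle'\ge\Big\langle\ln\Big|\frac B{X-\Sigma}\Big|\Big\rangle'-C.\tag{18}$$

Apply the second bound at $z_k$ to $f=G(z_1,z_{k+1})$. In this case

$$\frac B{X-\Sigma}=G(z_1,z_k)\,\frac{G(z_k,z_{k+1})}{G(z_k,z_k)}=-G(z_1,z_k)\sum_{y\sim z_k}G^{\setminus z_k}(y,z_{k+1}),$$

where $G^{\setminus z_k}$ has the site $z_k$ deleted. In the last sum, use the first bound of (18) to delete, one by one, the neighbors of $z_k$ other than $z_{k+1}$. What remains is a diagonal entry at $z_{k+1}$, whose mean logarithm is at least $-m-C$. By induction, $\langle\ln t_L\rangle'\ge-L(m+C)$.

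The relative entropy of the new distribution is $\ln(w/2u)-m$ per site of the line. Jensen's inequality therefore gives

$$L^{-1}\ln\langle t_L^s\rangle\ge(1-s)m-\ln w+\ln u-C\ge-s\ln w+\ln u-C.$$

With Lemma 1, this proves (16).

*Proof of (17).* For $s\le1/2$, the expression in (13) is at most $\ln D-h\le\ln w-\ln(1+h)+C$. For $s=1-y\ge1/2$, it equals

$$\ln w+\ln\max(y,1/\ln w)-yh/s+O(1)$$

by (16). Up to $O(1)$, its supremum is reached at $y=\min(1/2,1/h)$ or at $y=0$. This gives (17). ∎

At strong disorder, the decay rate of the mean amplitude thus changes by $\ln\ln w+O(1)$ as $N$ increases, in every dimension.

## VI. SUMMARY

We have determined the exact exponential decay of the mean wave function over $N$ configurations, Eq. (13), in any dimension under the localization condition (2). For distances proportional to $\ln N$ there is no sublocalization. The decay is simple exponential up to $r_\times$ and faster beyond it.

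For the probability density, superlocalization occurs throughout the regime (2) and begins where the mean equals $1/N$ to exponential accuracy. For the amplitude, it occurs in 1d at every disorder and in all dimensions at strong disorder. The contrast between 1d and 2d reported in Ref. [3] is therefore not a general asymptotic property of the model.

Our results have the following limits. Distances are measured along a lattice axis, whereas Ref. [3] used Euclidean shells. The errors are $o(r)$, so we do not resolve short-distance sublocalization or subleading corrections such as those of Ref. [7]. The case $\ln N=o(r)$ is not covered. For $q\le1$ and $d\ge2$ at intermediate disorder, Eq. (13) holds under (2), but we have not shown that $r_\times$ is finite.
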